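\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spn}{span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\Lv}{L^\vee}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\title{GKZ Multiplicities and Flags}
\author{Claude}
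\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A toric Calabi--Yau GIT problem assigns two numbers to a wall $W$ and a minimal face $F$. The A-side number $n^A_{W,F}$ is the weight along $W$ of the tropicalized discriminant component $\nabla_F$. The B-side number $n^B_{W,F}$ counts the factors $\Coh(Z_{/F})$ in a complete semi-orthogonal decomposition of $\Coh(Z_W)$. Kite and Segal conjectured that they agree, and Huang and Zhou proved this using a theorem of Horja and Katzarkov. We give a direct proof, by showing that both numbers are the same sum over flags of subspaces. On the B-side this comes from crossing walls along straight lines. On the A-side it comes from applying Hensel's lemma to the Horn uniformization. Neither the principal $A$-determinant nor $K$-theory is used.
\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry predicts that the autoequivalence attached to a wall in a toric Calabi--Yau GIT problem is the monodromy around the nearby part of the GKZ discriminant. The autoequivalence factors according to a semi-orthogonal decomposition (SOD), and the monodromy factors according to the branches of the discriminant. Building on \cite{APW}, Kite and Segal \cite{KS} conjectured that the two factorizations have equally many terms of each type. This is now a theorem of Huang and Zhou \cite{HZ}.

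Here we reprove that theorem by computing both sides. We solve for the branches of the discriminant one variable at a time. Each wall-crossing that produces $d$ copies of a category corresponds to the extraction of a $d$-th root.

\subsection{Main Result}

Let $T$ be a torus with cocharacter lattice $L\cong\Z^k$, acting on $\C^N$ with weights $q_1,\dots,q_N\in\Lv$. We assume only that the weights span $\Lv_\R$ and satisfy the Calabi--Yau (CY) condition $\sum_i q_i=0$.

A \emph{flat} is a subspace $U\subset\Lv_\R$ spanned by weights. It is \emph{relevant} if $U=\cone(q_i: q_i\in U)$. Relevant flats $H$ and minimal faces $F$ of the toric polytope are two labellings of one finite set (Appendix \ref{app}). We fix a corresponding pair $H,F$ and put
\[ \Ga=\{i : q_i\notin H\}. \]
A point of a rational subspace $U$ is \emph{generic in $U$} if it lies in no smaller rational subspace. Such points are dense in $U$.

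\subsubsection{The A-side setup}
Let $B=\Lv\otimes\C^*$, with characters $x^\lambda$ for $\lambda\in L$. Define $\pi:(\C^*)^N\to B$ by $\pi(z)^\lambda=\prod_i z_i^{\la\lambda,q_i\ra}$. The discriminant component $\nabla_F\subset B$ is the Zariski closure of the set of $x$ such that
\[ f_F=\sum_{i\in\Ga}z_i \]
has a critical point on $\pi^{-1}(x)$. If $\nabla_F$ is a hypersurface, let $\Delta_F$ be its reduced equation. Otherwise put $\Delta_F=1$, as in \cite{GKZ}.

Let $\theta$ be generic in a rational hyperplane $U\subset\Lv_\R$. The face of the Newton polytope of $\Delta_F$ on which $\theta$ is minimal is a point or a segment parallel to $U^\perp$. Its lattice length $n^A_F(\theta)$ is the multiplicity of the tropical hypersurface $\nabla_F^{trop}$ at $\theta$. For a wall $W$ of the GKZ fan, $n^A_{W,F}$ is $n^A_F(\theta)$ for $\theta\in W$ generic in $\spn W$.

\subsubsection{The B-side setup}
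A flat $U$ defines a \emph{Higgs problem}, usually not CY: the torus with character lattice $\Lv\cap U$ acts on the coordinates whose weights lie in $U$. We write $X_{U,\theta}$ for its GIT quotient stack at $\theta\in U$, and $\Coh$ for the bounded derived category of coherent sheaves.

The stack attached to a wall is $Z_W=X_{\spn W,\theta}$ for $\theta\in W$. The stack $Z_{/F}=Z_H$ is the minimal phase of the Higgs problem of $H$. Repeated wall-crossing breaks $\Coh(Z_W)$ into the categories of such minimal phases (Section \ref{ss:walls}), and $n^B_{W,F}=[Z_W:Z_H]$ is the number of factors labelled by $H$.

\subsubsection{Statement of Results}
For a flat $U$ put $\kappa_U=\sum_{q_i\in U}q_i$. For a flat $U'\subset U$ of codimension one, let $d(U,U')$ be the absolute value of the class of $\kappa_U$ in $(\Lv\cap U)/(\Lv\cap U')\cong\Z$.

\begin{definition}\label{d:flag}
Let $\theta$ be generic in a rational subspace $U$. A \emph{$\theta$-flag} is a chain of flats $H=U_0\subset U_1\subset\dots\subset U_n=U$, each of codimension one in the next, such that
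\begin{equation}\label{e:flag}
\theta\in H+\R_{>0}\,\kappa_1+\dots+\R_{>0}\,\kappa_n,\qquad \kappa_j:=\kappa_{U_j}.
\end{equation}
Writing $d_j=d(U_j,U_{j-1})$, we set
\[ \mu_H(\theta)=\sum_{\theta\text{-flags}} d_1d_2\cdots d_n . \]
\end{definition}

For a $\theta$-flag, $H+\spn(\kappa_1,\dots,\kappa_n)$ is a rational subspace of $U$ containing $\theta$, so it is $U$. Thus $\kappa_1,\dots,\kappa_n$ is a basis of $U/H$, and every $d_j$ is positive.

\begin{theo}\label{t:main}
In any toric CY GIT problem, let $W$ be a wall and $F$ a minimal face, with relevant flat $H$. If $\theta\in W$ is generic in $\spn W$, then
\[ n^A_{W,F}=\mu_H(\theta)=n^B_{W,F}. \]
\end{theo}

The equality of the outer terms is \cite[Theorem 3.4]{HZ}. Weights that vanish or fail to generate $\Lv$, and repeated points in the toric polytope, need no separate treatment.

\subsection{Related Work}

Kite and Segal \cite{KS} showed that $n^B_{W,F}$ is well defined and settled the case $k\le2$. Horja and Katzarkov \cite[Theorem 3.5]{HK} proved the equality after summing over $F$ with coefficients $\operatorname{rank}K_0(Z_{/F})$. Their argument uses rank formulas for toric stacks and three theorems on the principal $A$-determinant: its prime factorization, its Newton polytope, and its restriction to faces \cite[Theorems 10.1.2, 10.1.4, 10.1.12$'$]{GKZ}. Huang and Zhou \cite{HZ} separated the terms of that sum by induction on $k$, after showing that SOD multiplicities survive passage to a Coulomb problem.

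We use none of these results, apart from the fact that $n^B_{W,F}$ is well defined. Beyond the definitions of the two numbers, our tools are the Newton polygon and Hensel's lemma. Each face $F$ is treated on its own.

The ideas on the A-side are not new. Lemma \ref{l:horn} and its proof are due to Kapranov \cite{Kap}. Dickenstein, Feichtner and Sturmfels \cite{DFS} tropicalized the Horn uniformization and obtained formulas by determinants of chains of flats. Proposition \ref{p:A} can be deduced from their work and the push-forward formula of Sturmfels and Tevelev \cite{ST}; working at a generic point lets us prove it without that theory. The vectors $\kappa_j$ and condition \eqref{e:flag}, with $H=0$, go back to Szenes and Vergne \cite{SV}, who analysed equations like \eqref{e:system} tropically in their work on the Jeffrey--Kirwan residue. For projective toric stacks, straight-line runs have been matched with clusters of critical points of the mirror in \cite{DKK,BDFKK,GW}.

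What we add is that iterated straight-line runs produce the same flags with the same coefficients, for each $H$ separately, and that this proves the conjecture.

\subsection{Outline}
Section \ref{s:B} proves the second equality of Theorem \ref{t:main}, and Section \ref{s:A} proves the first. One example is followed through both sections. The appendix translates our conventions into those of \cite{GKZ,HZ}.

\section{The B-side}\label{s:B}

We recall how the multiplicities are defined, and then compute them along one convenient choice of paths.

\subsection{Chambers and walls}\label{ss:walls}

Let $U$ be a flat. Its GKZ fan is the stratification of $U$ cut out by the cones spanned by sets of weights in $U$. The cones that are not full-dimensional make up the walls and the smaller strata, and the rest of $U$ is divided into chambers. The quotient $X_{U,\theta}$ is empty exactly when $\theta\notin\cone(q_i:q_i\in U)$, and that region counts as a chamber.

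A chamber and its phase are \emph{minimal} if the closure of the chamber contains $-\kappa_U$. A minimal phase is non-empty exactly when $U$ is relevant, and is then denoted $Z_U$ \cite[Section 3.3]{KS}.

Suppose that a wall spans $U'$, contains $\theta'$, and separates phases $X_+$ and $X_-$, where $\kappa_U$ lies in $U'$ or on the side of $X_+$. By \cite[Theorem 5.2.1]{BFK}, in the form \cite[Theorem 3.1]{KS}, there is an SOD
\begin{equation}\label{e:sod}
\Coh(X_+)=\big\la \Coh(X_-),\ \underbrace{\Coh(X_{U',\theta'}),\dots,\Coh(X_{U',\theta'})}_{d(U,U')}\big\ra .
\end{equation}
A \emph{complete SOD} of a phase $X$ is obtained by applying \eqref{e:sod} along a path to a minimal chamber, and then treating each wall factor in the same way. The multiplicity $[X:Z_H]$ is the number of resulting factors that arise as the minimal phase of $H$; it is zero if $X$ is empty. It does not depend on the paths \cite[Theorem 3.12]{KS}.

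\subsection{Closed Formula for Multiplicity}

\begin{proposition}\label{p:B}
If $\theta$ is generic in a flat $U$, then $[X_{U,\theta}:Z_H]=\mu_H(\theta)$.
\end{proposition}

\begin{proof}
Take as path the ray $\theta-s\kappa_U$, $s\ge0$. For large $s$ it stays in one chamber. That chamber contains $\theta/s-\kappa_U$ for all large $s$, so it is minimal.

The ray misses every rational subspace $U''\subset U$ of codimension at least two, since $\theta\notin U''+\R\kappa_U$. If it meets a flat $U'\subset U$ of codimension one, it therefore does so at a single point $\theta'$, with $s>0$, and $\theta'$ is generic in $U'$. If $\theta'$ is on a wall, the ray crosses from $X_+$ to $X_-$. If not, then $\theta'\notin\cone(q_i:q_i\in U')$ and $X_{U',\theta'}$ is empty. So \eqref{e:sod} gives
\begin{equation}\label{e:rec}
[X_{U,\theta}:Z_H]=\delta_{U,H}+\sum_{U'}d(U,U')\,[X_{U',\theta'}:Z_H],
\end{equation}
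summed over all flats $U'\subset U$ of codimension one that the ray meets. (If $X_{U,\theta}$ is empty, the ray stays in the empty chamber and every term is zero.)

The numbers $\mu_H$ obey the same recursion. A $\theta$-flag of length $0$ exists exactly when $U=H$. For $n>0$, condition \eqref{e:flag} says that the ray meets $U_{n-1}$ at a point $\theta'$ for which $U_0\subset\dots\subset U_{n-1}$ is a $\theta'$-flag. Induction on $\dim U$ finishes the proof.
\end{proof}

\begin{remark}
Kite and Segal asked for a closed expression for these multiplicities \cite[Remark 3.13]{KS}, and Proposition \ref{p:B} provides one; its proof does not use the CY condition. Since $\mu_H$ only involves the weights modulo $H$, it also recovers the invariance under passage to the Coulomb problem \cite[Theorem 1.2]{HZ}.
\end{remark}

\subsection{Example}

\begin{example}\label{ex:B}
Take the following case of \cite[Example 3.6]{HZ}, with $H=0$:
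\[ (q_1,\dots,q_6)=\begin{pmatrix}1&1&0&0&-3&1\\0&0&1&0&1&-2\\0&0&0&1&0&-1\end{pmatrix}. \]
Let $U$ be the plane of the first two coordinates, so that $\kappa_U=(-1,2)$. The possible lines $U_1$ are $\R q_1$, $\R q_3$ and $\R q_5$, with $(d_1,d_2)=(2,2)$, $(1,1)$ and $(1,5)$. The line $\R q_i$ gives a $\theta$-flag when $\theta$ lies between $q_i$ and $\kappa_U$.

On the wall $\cone(q_1,q_3)$, where $Z_W$ is the Hirzebruch surface $\mathbb F_3$, we find $\mu_0(\theta)=4$. The wall $\cone(q_3,q_5)$, where $Z_W=\PP(1,1,3)$, contains $\kappa_U$. There we find $4+1$ on one side of $\kappa_U$ and $5$ on the other.
\end{example}

\section{The A-side and the Multiplicity Conjecture}\label{s:A}

We parametrize $\nabla_F$, express its tropical multiplicity as the number of solutions of a system of equations, and sort the solutions by flags.

\subsection{Horn uniformization}

Let $r=\codim H$. If $r=0$ then $\Ga=\emptyset$ and $\Delta_F=1$, so suppose $r\ge1$. Choose a basis $\lambda_1,\dots,\lambda_r$ of $L\cap H^\perp$, and set
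\[ x_j=x^{\lambda_j},\qquad q_{ij}=\la\lambda_j,q_i\ra,\qquad \ell_i(\sigma)=\sum_{j=1}^r q_{ij}\sigma_j,\qquad h_j(\sigma)=\prod_{i\in\Ga}\ell_i(\sigma)^{q_{ij}} . \]
The form $\ell_i$ is non-zero exactly when $i\in\Ga$. The CY condition gives $\sum_i\ell_i=0$, so each $h_j$ is homogeneous of degree zero. Let $P\subset\PP^{r-1}$ be the complement of the hyperplanes $\ell_i=0$, $i\in\Ga$. Let $D$ be the closure of the image of $h=(h_1,\dots,h_r):P\to(\C^*)^r$.

\begin{lemma}[Kapranov]\label{l:horn}
The variety $\nabla_F$ is the preimage of $D$ under $(x_1,\dots,x_r):B\to(\C^*)^r$. In particular we may take $\Delta_F\in\C[x_1^{\pm1},\dots,x_r^{\pm1}]$. If $D$ is a hypersurface, then $\Delta_F$ is irreducible and $h:P\to D$ is birational.
\end{lemma}

\begin{proof}
A point $z$ is critical for $f_F$ on its fiber exactly when $df_F=\sum_{i\in\Ga}z_i\,d\log z_i$ equals $\sum_i\la\sigma,q_i\ra\,d\log z_i$ at $z$ for some $\sigma\in L_\C$. The indices $i\notin\Ga$ say that $\sigma$ vanishes on $H$, so $\sigma=\sum_j\sigma_j\lambda_j$. The indices $i\in\Ga$ say that $z_i=\ell_i(\sigma)$, and then $x_j(\pi(z))=h_j(\sigma)$. The coordinates $z_i$ with $i\notin\Ga$ are unconstrained. Their weights span $H$, so they move $\pi(z)$ over a whole fiber of $B\to(\C^*)^r$. This proves the first claim.

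The variety $D$ is irreducible because $P$ is. If it is a hypersurface, then at a general $\sigma$ the differential $dh$ maps onto the tangent space of $D$. The identity
\[ \sum_j\sigma_j\,d\log h_j=\sum_{i\in\Ga}\ell_i\,d\log\ell_i=d\sum_{i\in\Ga}\ell_i=0 \]
shows that $\sum_j\sigma_j\,d\log x_j$ is conormal to $D$ at $h(\sigma)$. So $[x_1\partial_1\Delta_F:\dots:x_r\partial_r\Delta_F]$ is a rational inverse of $h$.
\end{proof}

\subsection{Multiplicity as a number of solutions}

Let $K=\C((t^\R))$ be the field of series $\sum_b c_bt^b$ with complex coefficients and well-ordered support in $\R$. Let $v$ be its valuation, the lowest exponent, and $\OO$ its valuation ring. The field $K$ is complete and algebraically closed, with residue field $\C$ \cite{Poo}. We need two standard facts.
\begin{itemize}
\item \emph{Newton polygon} \cite[II, \S6]{Neu}. Let $g=\sum_m g_my^m\in K[y^{\pm1}]$ be non-zero. The number of its roots of valuation $0$, with multiplicity, is the difference between the largest and the smallest $m$ that minimize $v(g_m)$.
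\item \emph{Hensel's lemma} \cite[III, \S4.5]{Bou}. Given $n$ polynomials in $n$ variables over $\OO$, each common zero in $\C^n$ of their reductions at which the Jacobian is invertible lifts to a unique common zero in $\OO^n$.
\end{itemize}

Let $\theta$ be generic in a rational hyperplane $U\supset H$. Choose the basis above so that $U=\lambda_r^\perp$, and put $\theta_j=\la\lambda_j,\theta\ra$. Then $\theta_r=0$, and $\theta_1,\dots,\theta_{r-1}$ are linearly independent over $\Q$. Consider the following system for $\sigma\in P(K)$:
\begin{equation}\label{e:system}
h_j(\sigma)=t^{\theta_j}\quad(1\le j<r),\qquad v(h_r(\sigma))=0 .
\end{equation}

\begin{lemma}\label{l:count}
The system \eqref{e:system} has exactly $n^A_F(\theta)$ solutions.
\end{lemma}

\begin{proof}
Distinct monomials in $t^{\theta_1},\dots,t^{\theta_{r-1}}$ have distinct valuations, so these elements are algebraically independent over $\C$. Hence a $K$-point of $P$ or $D$ lying over $(t^{\theta_1},\dots,t^{\theta_{r-1}})$ belongs to no subvariety defined over $\C$ of dimension less than $r-1$. If $\dim D<r-1$, there are thus no solutions, and $\Delta_F=1$.

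Otherwise, such points belong to the dense open sets that $h$ identifies by Lemma \ref{l:horn}. The solutions then correspond bijectively to the roots of valuation $0$ of
\[ g(y)=\Delta_F(t^{\theta_1},\dots,t^{\theta_{r-1}},y). \]
These roots are simple, because by Gauss's lemma $g$ is irreducible or a unit in $\C(t^{\theta_1},\dots,t^{\theta_{r-1}})[y^{\pm1}]$. The valuation of the coefficient of $y^m$ is the least value of $\theta$ on the exponents of $\Delta_F$ with last coordinate $m$. By the Newton polygon, the number of roots of valuation $0$ is the lattice length of the face on which $\theta$ is minimal.
\end{proof}

\subsection{Main Lemma}

\begin{lemma}\label{l:main}
Each solution of \eqref{e:system} determines a $\theta$-flag, and each $\theta$-flag comes from exactly $d_1\cdots d_{r-1}$ solutions.
\end{lemma}

\begin{proof}
\emph{From a solution to a flag.} Let $b_1>\dots>b_m$ be the distinct values of $v(\ell_i(\sigma))$ for $i\in\Ga$, with $\sigma$ scaled so that $b_m=0$. Put $U_0=H$ and
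\[ U_j=\spn\{q_i: v(\ell_i(\sigma))\ge b_j\},\qquad\text{where } v(0)=\infty. \]
The elements of $K$ of valuation at least $b_j$ form a real vector space, so $q_i\in U_j$ if and only if $v(\ell_i(\sigma))\ge b_j$. Hence $H=U_0\subsetneq\dots\subsetneq U_m=\Lv_\R$, and $m\le r$. Write $\kappa_j=\kappa_{U_j}$. Taking valuations in \eqref{e:system} and summing by parts, we get
\begin{equation}\label{e:abel}
\theta\equiv\sum_{i\in\Ga}v(\ell_i(\sigma))\,q_i=\sum_{j=1}^m b_j(\kappa_j-\kappa_{j-1})\equiv\sum_{j=1}^{m-1}(b_j-b_{j+1})\,\kappa_j \pmod H .
\end{equation}
The rational subspace $H+\spn(\kappa_1,\dots,\kappa_{m-1})$ of $U_{m-1}$ thus contains $\theta$, and hence contains the hyperplane $U$. This forces $U_{m-1}=U$ and $m=r$. By \eqref{e:abel}, $U_0\subset\dots\subset U_{r-1}$ is a $\theta$-flag.

\smallskip
\emph{From a flag to its solutions.} Fix a $\theta$-flag and put $U_r=\Lv_\R$. As $\kappa_1,\dots,\kappa_{r-1}$ is a basis of $U/H$, there are unique $b_1>\dots>b_r=0$ with $\theta\equiv\sum_{j<r}(b_j-b_{j+1})\kappa_j$ modulo $H$. Changing $\lambda_1,\dots,\lambda_{r-1}$ by an element of $GL_{r-1}(\Z)$ replaces \eqref{e:system} by an equivalent system. We may therefore assume that $U_j$ is cut out by $\lambda_{j+1},\dots,\lambda_r$ for every $j$.

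For $i\in\Ga$ let $p(i)$ be the least $j$ with $q_i\in U_j$. Then $\sigma_{p(i)}$ is the last variable that occurs in $\ell_i$. Since the $U_j$ are flats, $p$ takes every value $1,\dots,r$. A solution, scaled as above, gives our flag exactly when $v(\ell_i(\sigma))=b_{p(i)}$ for all $i\in\Ga$. By induction on $j$, this is equivalent to $v(\sigma_j)=b_j$ for all $j$. So we must count the solutions of the form
\[ \sigma_j=t^{b_j}u_j,\qquad u_1,\dots,u_{r-1}\in\OO^\times,\quad u_r=1 . \]

For such $\sigma$ we have $\ell_i(\sigma)=t^{b_{p(i)}}\tilde\ell_i(u)$, where the linear form $\tilde\ell_i$ has coefficients in $\OO$ and reduces to $q_{i,p(i)}u_{p(i)}$. The summation in \eqref{e:abel} gives $\sum_{i\in\Ga}b_{p(i)}q_{ij}=\theta_j$ for all $j\le r$. Thus $v(h_r(\sigma))=0$ holds automatically, and the other equations become
\[ \prod_{i\in\Ga}\tilde\ell_i(u)^{q_{ij}}=1\qquad(1\le j<r). \]
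Only the indices with $p(i)\ge j$ contribute to the $j$-th equation. After reduction, the exponent of $u_j$ in it is $\sum_{p(i)=j}q_{ij}=\la\lambda_j,\kappa_j\ra=\pm d_j$. The reduced system is therefore triangular:
\[ u_j^{d_j}=c_j\cdot(\text{a Laurent monomial in }u_{j+1},\dots,u_{r-1}),\qquad c_j\in\C^*. \]
Solving for $u_{r-1},\dots,u_1$ in turn gives $d_1\cdots d_{r-1}$ solutions in $(\C^*)^{r-1}$. At each of them the Jacobian is triangular and invertible. After clearing denominators, which are units, Hensel's lemma lifts each to exactly one solution in $(\OO^\times)^{r-1}$.
\end{proof}

\begin{proposition}\label{p:A}
If $\theta$ is generic in a rational hyperplane $U\subset\Lv_\R$, then $n^A_F(\theta)=\mu_H(\theta)$.
\end{proposition}

\begin{proof}
If $H\subset U$, combine Lemmas \ref{l:count} and \ref{l:main}. If $H\not\subset U$, there are no $\theta$-flags. Also, the Newton polytope of $\Delta_F$ lies in $H^\perp$ by Lemma \ref{l:horn}, so it has no edge parallel to $U^\perp$. Both sides vanish.
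\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Propositions \ref{p:A} and \ref{p:B} to $U=\spn W$, where $X_{U,\theta}=Z_W$.
\end{proof}

The proof also shows that $n^A_F(\theta)$ does not depend on the generic point $\theta\in W$, so this did not have to be known in advance.

\subsection{Example}

\begin{example}
In Example \ref{ex:B} we have $\ell_6=\sigma_1-2\sigma_2-\sigma_3$ and
\[ h_1=\frac{\sigma_1^2\,\ell_6}{(\sigma_2-3\sigma_1)^3},\qquad h_2=\frac{\sigma_2(\sigma_2-3\sigma_1)}{\ell_6^2},\qquad h_3=\frac{\sigma_3}{\ell_6}. \]
On the wall $\cone(q_1,q_3)$ the only $\theta$-flag is $0\subset\R q_1\subset U$, with $\theta_1=2b_1-3b_2$ and $\theta_2=2b_2$. Substituting $\sigma=(t^{b_1}u_1,t^{b_2}u_2,1)$ and reducing gives
\[ u_2^2=1,\qquad u_1^2=-u_2^3 . \]
The two values of $u_2$ match the two copies of $\Coh(\PP^1)$ in $\Coh(\mathbb F_3)$. For each of them, the two values of $u_1$ match the two exceptional objects on $\PP^1$.
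\end{example}

\appendix
\section{Comparison with GKZ's setup}\label{app}

We record the standard translation into the language of polytopes. Embed $L$ in $\Z^N$ by the weights, let $\NN$ be $\Z^N/L$ modulo torsion, and let $a_i\in\NN$ be the image of the $i$-th basis vector. The toric polytope of \cite{HZ} is $\Pi=\conv(0,a_1,\dots,a_N)$. A face $F\ni0$ is \emph{minimal} if each $a_i\in F$ lies in the span of the $a_j\in F$ with $j\ne i$.

\emph{Faces and flats.} The linear relations among the $q_i$ are the vectors $(l(a_i))_i$ with $l$ a linear function on $\NN_\R$. The relations among the $a_i$ are the vectors $(\la\sigma,q_i\ra)_i$ with $\sigma\in L_\R$. Hence a subset $\Ga$ has the form $\{i:a_i\in F\}$ for a face $F\ni0$ exactly when the $q_i$ with $i\notin\Ga$ satisfy a relation with all coefficients positive. This means that their cone equals their span $H$. The face is minimal exactly when each $q_i$ with $i\in\Ga$ pairs non-trivially with $H^\perp$, that is, when $\Ga=\{i:q_i\notin H\}$. This is the correspondence between $F$ and $H$ used in \cite{KS,HZ}.

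\emph{Discriminants.} The connected component of the fiber of $\pi$ through $c$ is parametrized by $z_i=c_iw^{a_i}$, with $w\in\operatorname{Hom}(\NN,\C^*)$. On it, $f_F$ is the Laurent polynomial $\sum_{a_i\in F}c_iw^{a_i}$. By the CY condition some linear function equals $1$ on every $a_i$, so by Euler's identity every critical point is a singular zero. Thus $\nabla_F$ is the closure of the image under $\pi$ of the discriminant locus that \cite[Chapter 9]{GKZ} attaches to the points in $F$.

If some $a_i$ coincide, their coefficients are added. If the weights do not generate $\Lv$, then $\pi$ factors through an isogeny onto $B$, and the variety $\nabla_F$ is the image of the corresponding variety upstairs. These are the conventions of \cite[Appendix A]{HZ}. Finally, we tropicalize by valuations, that is by $-\log|\cdot|$. This is the sign for which $\nabla_F^{trop}$ lies on the walls and not on their negatives.

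\begin{thebibliography}{BDFKK}

\bibitem[APW]{APW} P.~S. Aspinwall, M.~R. Plesser and K.~Wang, \emph{Mirror symmetry and discriminants}, arXiv:1702.04661.

\bibitem[BDFKK]{BDFKK} M.~Ballard, C.~Diemer, D.~Favero, L.~Katzarkov and G.~Kerr, \emph{The Mori program and non-Fano toric homological mirror symmetry}, arXiv:1302.0803.

\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019), 235--303.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem[DFS]{DFS} A.~Dickenstein, E.~M. Feichtner and B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. \textbf{20} (2007), 1111--1133.

\bibitem[DKK]{DKK} C.~Diemer, L.~Katzarkov and G.~Kerr, \emph{Symplectomorphism group relations and degenerations of Landau--Ginzburg models}, arXiv:1204.2233.

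\bibitem[GKZ]{GKZ} I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[GW]{GW} E.~Gonz\'alez and C.~Woodward, \emph{Quantum cohomology and toric minimal model programs}, arXiv:1207.3253.

\bibitem[HK]{HK} R.~P. Horja and L.~Katzarkov, \emph{Discriminants and toric $K$-theory}, arXiv:2205.00903.

\bibitem[HZ]{HZ} J.~Huang and P.~Zhou, \emph{GKZ discriminant and multiplicities}, arXiv:2206.14778.

\bibitem[Kap]{Kap} M.~M. Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. \textbf{290} (1991), 277--285.

\bibitem[KS]{KS} A.~Kite and E.~Segal, \emph{Discriminants and semi-orthogonal decompositions}, Comm. Math. Phys. \textbf{390} (2022), 907--931; arXiv:2102.08412.

\bibitem[Neu]{Neu} J.~Neukirch, \emph{Algebraic number theory}, Springer, 1999.

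\bibitem[Poo]{Poo} B.~Poonen, \emph{Maximally complete fields}, Enseign. Math. \textbf{39} (1993), 87--106.

\bibitem[ST]{ST} B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. \textbf{15} (2008), 543--562.

\bibitem[SV]{SV} A.~Szenes and M.~Vergne, \emph{Toric reduction and a conjecture of Batyrev and Materov}, Invent. Math. \textbf{158} (2004), 453--495.

\end{thebibliography}

\end{document}
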